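# The Amemiya–Ando theorem fails in a uniformly convex space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Products of four linear projections of norm one can diverge weakly in a uniformly convex space arbitrarily close to $\ell_2$, while products of three cannot. Thus the weak convergence theorem of Amemiya and Ando does not extend to all reflexive spaces.

*2020 AMS subject classification:* 47H09, 47A35, 46B03.

This note is devoted to the result below.

**Theorem 0.** *Let $\epsilon>0$. In each of the following cases there is a uniformly convex Banach space, $(1+\epsilon)$-isomorphic to $\ell_2$, in which some sequence $T_{j_n}\dots T_{j_1}x$ has no weak limit:*

*(a) the $T_j$ are four linear projections of norm one;*

*(b) the $T_j$ are three contractions satisfying (S);*

*(c) the $T_j$ are two contractions satisfying (W).*

*These numbers are the least possible. All such sequences converge weakly for three norm-one projections in a uniformly convex space, and for two (S) contractions or one (W) contraction in a reflexive space.*

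A contraction is a linear operator of norm at most $1$. It satisfies (W) if $x_n-Tx_n\to0$ weakly for every bounded sequence with $\|x_n\|-\|Tx_n\|\to0$. It satisfies (S) if the same conclusion holds in norm. A norm-one projection $P$ in a uniformly convex space satisfies (S), because $\|Px\|\le\|\frac12(x+Px)\|\le\|x\|$.

Amemiya and Ando [1] proved that products of finitely many (W) contractions in Hilbert space, taken in any order, converge weakly. Norm convergence fails for five orthogonal projections [9], and even for three [6], [7]. The weak convergence theorem was extended to smooth reflexive spaces by Dye, Khamsi and Reich [4]. Lin [8] extended it further, to reflexive spaces in which the norming functionals of each nonzero vector form a norm compact set. These are the strongest results known to us, and they leave open whether reflexivity alone is enough. Theorem 0 shows that it is not, even for projections in a uniformly convex space, where periodic products converge in norm [3].

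We use the key idea of Paszkiewicz [9]. A vector is carried along an orthonormal sequence by slow rotations with summable losses. The rotations sit in overlapping blocks whose angles have widely separated sizes, so that a given exponent singles out one block. In [9] the vector escapes weakly to zero. We add one coordinate which records its progress and oscillates. Separation of the angles then serves a new purpose: it keeps this coordinate bounded under *every* product, which permits a renorming. The estimate, in Lemma 2, is the main step.

Scalars are real, and $|\cdot|$ denotes a Hilbert norm. A norm on a Hilbert space is called *$\kappa$-regular* if it is the supremum of a family of Hilbertian norms $\nu$ with $\kappa^{-1}|x|\le\nu(x)\le\kappa|x|$. The space is then $\kappa^2$-isomorphic to a Hilbert space. It is uniformly convex, since the parallelogram law for the norms $\nu$ gives
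$$\Big\|\frac{x+x'}2\Big\|^2+\kappa^{-4}\Big\|\frac{x-x'}2\Big\|^2\le\frac{\|x\|^2+\|x'\|^2}2 .$$

A *system* on a space $Y$ is a finite family of pairs $(A_j,\varphi_j)$, where $A_j$ is a contraction and $\varphi_j\in Y^*$. For a word $w=(j_1,\dots,j_n)$ put
$$\varphi_w(y)=\sum_{i=1}^n\varphi_{j_i}(A_{j_{i-1}}\dots A_{j_1}y),$$
with $\varphi_w=0$ for the empty word. The system is *bounded* if $\sup_w\|\varphi_w\|<\infty$. It is *divergent* if the numbers $\varphi_{(j_1,\dots,j_n)}(y)$ have no limit for some $y$ and some infinite sequence $(j_n)$.

Throughout, $a_k=\frac12(1+\sin\log k)$ for $k\ge1$, $a_k=\frac12$ for $k\le0$, and $\delta_k=a_{k+1}-a_k$. Thus
$$0\le a_k\le1,\qquad \sum_k\delta_k^2\le1,\qquad (a_k)\text{ has no limit as }k\to\infty. \tag{1}$$

**Lemma 1.** *Let $(A_j,\varphi_j)$ be a bounded divergent system on a space $Y$ with a $\kappa$-regular norm, and let $\kappa'>\kappa$. For small $\eta>0$ there is a $\kappa'$-regular norm on $X=\mathbb R\oplus Y$ in which the operators*
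$$T_j(s,y)=(s+\eta\varphi_j(y),\,A_jy)$$
*have norm one and satisfy*
$$\|x\|^2-\|T_jx\|^2\ge\|y\|^2-\|A_jy\|^2,\qquad x=(s,y). \tag{2}$$
*Some sequence $T_{j_n}\dots T_{j_1}x$ has no weak limit. If $A_j^2=A_j$ and $\varphi_jA_j=0$, then $T_j$ is a projection.*

*Proof.* Define
$$\|(s,y)\|^2=\|y\|^2+\sup_w\,(s+\eta\varphi_w(y))^2 .$$
This norm is the supremum of the Hilbertian norms $(\nu(y)^2+(s+\eta\varphi_w(y))^2)^{1/2}$, where $\nu$ runs through the family defining the norm of $Y$. Each of them differs from $(\nu(y)^2+s^2)^{1/2}$ by at most $\eta\sup_w|\varphi_w(y)|$. So the norm is $\kappa'$-regular for small $\eta$.

We have $\varphi_j+\varphi_wA_j=\varphi_{(j,w)}$. Hence $T_j$ does not increase the supremum in the definition, and (2) follows. As $T_j$ fixes $(1,0)$, its norm is one. The first coordinate of $T_{j_n}\dots T_{j_1}(0,y)$ is $\eta\varphi_{(j_1,\dots,j_n)}(y)$, which gives the weak divergence. The last assertion is immediate. $\square$

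**Lemma 2.** *For every $L\ge1$ there are a separable Hilbert space $Y$, orthogonal projections $\Pi_j$, contractions $A_j=\Pi_jA_j\Pi_j$ and vectors $v_j\in\Pi_jY$ with $|v_j|\le1$, $j=1,2,3$, having the following properties. The operators $D_j=\Pi_j-A_j$ satisfy*
$$\|D_j\|\le\frac1{6L^2},\qquad |A_jy|^2+3L^2|D_jy|^2\le|\Pi_jy|^2, \tag{3}$$
*and the system $(A_j,\varphi_j)$ with $\varphi_j(y)=\langle A_jy-y,v_j\rangle$ is bounded and divergent.*

*Proof.* Let $e_k,e_k'$, $k\in\mathbb Z$, form an orthonormal basis of $Y$, and put $Y_k=\operatorname{lin}(e_k,e_k',e_{k+1})$. Letters $j$ and congruences are read modulo $3$. Let $\Pi_j$ project onto the orthogonal sum of the blocks $Y_k$, $k\equiv j$. Observe that
$$\Pi_{j+1}y=\langle y,e_{k+1}\rangle e_{k+1},\qquad \Pi_{j-1}y=\langle y,e_k\rangle e_k\qquad\text{for }y\in Y_k,\ k\equiv j. \tag{4}$$

Put $\lambda=12L^2$, fix an integer $N\ge\pi\lambda$, and set
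$$N_k=N^{2^{|k|}},\qquad\theta_k=\pi/N_k,\qquad\gamma_k=1-\lambda\theta_k^2 .$$
Let $B_k$ be $\gamma_k$ times a rotation of $Y_k$ through the angle $\theta_k$ about the axis spanned by $e_k+e_{k+1}$. Define
$$A_j=\Big(\bigoplus_{k\equiv j}B_k\Big)\Pi_j,\qquad v_j=\frac12\sum_{k\equiv j}\delta_k(e_{k+1}-e_k).$$
By (1), $|v_j|\le1$. Since $\lambda\theta_k\le1$, we have for $y\in Y_k$
$$|y-B_ky|\le(\lambda\theta_k^2+\theta_k)|y|\le2\theta_k|y|,\qquad |y|^2-|B_ky|^2\ge\lambda\theta_k^2|y|^2 .$$
These two estimates give (3).

We next describe the action of $n\ge1$ equal letters. On the pair $e_k,e_{k+1}$, both diagonal entries of $B_k^n$ equal $r_k(n)$ and both off-diagonal entries equal $t_k(n)$, where
$$r_k(n)=\gamma_k^n\,\frac{1+\cos n\theta_k}2,\qquad t_k(n)=\gamma_k^n\,\frac{1-\cos n\theta_k}2 .$$
These numbers are nonnegative and their sum is at most $1$. Therefore $h_k(n)=\frac12(1+t_k(n)-r_k(n))$ satisfies
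$$t_k(n)\le h_k(n)\le1-r_k(n). \tag{5}$$
For the word $j^n=(j,\dots,j)$ the defining sum telescopes to $\varphi_{j^n}(y)=\langle A_j^ny-y,v_j\rangle$. Thus $\|\varphi_{j^n}\|\le2$, $\varphi_{j^n}=\varphi_{j^n}\Pi_j$, and
$$\varphi_{j^n}(e_k)=\delta_kh_k(n),\qquad\varphi_{j^n}(e_{k+1})=-\delta_kh_k(n)\qquad\text{for }k\equiv j. \tag{6}$$

The separation of the angles gives
$$\sum_{k\in\mathbb Z}t_k(n)\le8\qquad\text{for every }n\ge1. \tag{7}$$
Indeed, $t_k(n)\le\min\{(n\theta_k)^2,\ (n\theta_k^2)^{-1}\}$, and $\theta_{k+1}\le\theta_k^2\le\theta_k/2$ for $k\ge0$. Among $k\ge0$, the indices with $n\theta_k\le1$ contribute at most $4/3$, and so do those with $n\theta_k^2\ge1$. At most one index $k\ge0$ satisfies $n\theta_k^2<1<n\theta_k$, and it contributes at most $1$. Negative indices are symmetric.

Now we prove boundedness. Write a nonempty word as a succession of runs,
$$w=(j_0^{n_0},w'),\qquad w'=(j_1^{n_1},\dots,j_q^{n_q}),\qquad j_i\ne j_{i+1}.$$
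We may assume $q\ge1$. By (4), $\Pi_{j_1}A_{j_0}^{n_0}y=\sum_{k\in K}c_ke_k$, where $K$ is a residue class modulo $3$, $e_k\in\Pi_{j_1}Y$ for $k\in K$, and $\sum c_k^2\le|y|^2$. Since $\varphi_{w'}=\varphi_{w'}\Pi_{j_1}$, we obtain
$$\|\varphi_w\|\le2+\Big(\sum_{k\in K}\varphi_{w'}(e_k)^2\Big)^{1/2}. \tag{8}$$

Fix $k\in K$ and any letter $j_{q+1}\ne j_q$. We follow $e_k$ through $w'$, starting with $k_0=k$ and $\mu_0=1$. For $1\le i\le q$ let $b_i\equiv j_i$ be the index with $e_{k_{i-1}}\in Y_{b_i}$. Put $k_i=b_i+1$ if $j_{i+1}\equiv j_i+1$, and $k_i=b_i$ otherwise. By (4) and induction,
$$\Pi_{j_{i+1}}A_{j_i}^{n_i}\dots A_{j_1}^{n_1}e_k=\mu_ie_{k_i},\qquad
\mu_i=\begin{cases}\mu_{i-1}\,t_{b_i}(n_i)&\text{if }k_i\ne k_{i-1},\\ \mu_{i-1}\,r_{b_i}(n_i)&\text{if }k_i=k_{i-1}.\end{cases}$$
In particular $1=\mu_0\ge\mu_1\ge\dots\ge0$.

By (6), the $i$-th run contributes $\pm\mu_{i-1}\delta_{b_i}h_{b_i}(n_i)$ to $\varphi_{w'}(e_k)$, with the plus sign exactly when $k_{i-1}=b_i$. This contribution can be written as
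$$\mu_i(a_{k_i}-a_{k_{i-1}})+\rho_i,\qquad|\rho_i|\le|\delta_{b_i}|\,(\mu_{i-1}-\mu_i). \tag{9}$$
To see this, use the consequences of (5): $0\le h-t\le1-t$ when $k_i\ne k_{i-1}$, and $0\le h\le1-r$ when $k_i=k_{i-1}$.

Let $p$ be the first index with $k_p\ne k_{p-1}$. For $i\le p$ we have $b_i\in\{k-1,k\}$, so
$$\sum_{i\le p}|\rho_i|\le|\delta_{k-1}|+|\delta_k|,\qquad\sum_{i>p}|\rho_i|\le\mu_p .$$
The terms $\mu_i(a_{k_i}-a_{k_{i-1}})$ vanish for $i<p$. By Abel summation and (1), their sum has modulus at most $\mu_p$. Since $\mu_p\le t_{b_p}(n_p)$, we get
$$|\varphi_{w'}(e_k)|\le|\delta_{k-1}|+|\delta_k|+2\,t_{b_p}(n_p). \tag{10}$$
If there is no such $p$, the same estimate holds without the last term.

The differences $k_i-k$ and $b_i-k$ do not depend on $k\in K$. Hence neither do $p$ and $b_p-k$. From (1), (7), (8) and (10) we conclude that $\|\varphi_w\|\le2+2+16=20$.

It remains to show divergence. Start from $e_1$ and, for $k=1,2,\dots$, apply the letter $k$ modulo $3$ exactly $N_k$ times. We have $B_k^{N_k}e_k=\gamma_k^{N_k}e_{k+1}$. So after $k$ runs the vector is $g_ke_{k+1}$, where $g_k=\prod_{l=1}^k\gamma_l^{N_l}$ and $g_0=1$. As $1-\gamma_l^{N_l}\le\pi\lambda\theta_l$, the numbers $g_k$ decrease to some $g>0$, and $\sum_k(g_k-g)<\infty$. By (6), the value of $\varphi_w(e_1)$ after $k$ runs is
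$$\sum_{l=1}^k\delta_l\,\frac{g_{l-1}+g_l}2=g\,(a_{k+1}-a_1)+\sum_{l=1}^k\delta_l\Big(\frac{g_{l-1}+g_l}2-g\Big).$$
The last sum converges as $k\to\infty$, and by (1) the first term on the right does not. $\square$

*Remark.* The vectors $e_k'$ are included to obtain $|r_k(n)|+|t_k(n)|\le1$, on which (9) rests. The entries of a plane rotation do not satisfy this inequality.

**Corollary 3.** *For every $\kappa>1$ there is a bounded divergent system $(Q_j,\psi_j)$, $j=0,1,2,3$, on a separable space with a $\kappa$-regular norm, such that $Q_j^2=Q_j$ and $\psi_jQ_j=0$.*

*Proof.* Apply Lemma 2 with a large $L$. Let $Z$ be the Hilbert sum of four copies of $Y$, with elements $x=(y,z_1,z_2,z_3)$. Put $Q_0x=(y,0,0,0)$ and $\psi_0=0$. For $j=1,2,3$ put
$$u_j(x)=A_jy+L^{-1}\Pi_jz_j,\qquad\psi_j(x)=\langle u_j(x)-y,v_j\rangle .$$
Let $Q_jx$ have first coordinate $u_j(x)$, have $LD_ju_j(x)$ in the place of $z_j$, and be zero elsewhere. Then $u_j(Q_jx)=(A_j+D_j)u_j(x)=u_j(x)$. Hence $Q_j^2=Q_j$ and $\psi_jQ_j=0$.

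Define
$$\nu_j(x)^2=|Q_jx|^2+|x-Q_jx|^2,\qquad\|x\|=\max_{0\le j\le3}\nu_j(x).$$
Here $\nu_0=|\cdot|$. For $j\ne0$, (3) shows that $Q_j$ is within $2/L$ of the orthogonal projection $x\mapsto(\Pi_jy,0,0,0)$. Thus $|\nu_j(x)-|x||\le3|x|/L$, and the norm is $\kappa$-regular for large $L$.

Suppose that $j\ne0$ and $z_j=0$, and write $|z|^2=\sum_i|z_i|^2$. Using $D_jA_j=A_jD_j$ and (3), we find
$$\begin{aligned}\nu_j(x)^2&=|A_jy|^2+|y-\Pi_jy|^2+|D_jy|^2+2L^2|D_jA_jy|^2+|z|^2\\&\le|A_jy|^2+3L^2|D_jy|^2+|y-\Pi_jy|^2+|z|^2\le|x|^2 .\end{aligned}$$
On the range of $Q_i$ we have $\nu_i=|\cdot|$, and $z_j=0$ for every $j\notin\{0,i\}$. So $\|\cdot\|=|\cdot|$ on that range. Therefore $\|Q_ix\|=|Q_ix|\le\nu_i(x)\le\|x\|$ for all $x$, and each $Q_i$ is a contraction.

If $j\ne0$ and $z_j=0$, then the first coordinate of $Q_jx$ is $A_jy$, and $\psi_j(x)=\varphi_j(y)$. Deleting an immediate repetition of a letter does not change $\psi_w$. In a word $w=(j_1,\dots,j_n)$ without such repetitions, every nonzero letter $j$ in a position after the first acts on a vector with $z_j=0$. Hence
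$$\psi_w(x)=\psi_{j_1}(x)+\varphi_{w'}(y'),$$
where $y'$ is the first coordinate of $Q_{j_1}x$, and $w'$ is $(j_2,\dots,j_n)$ with the zeros removed. This proves boundedness. For divergence, start from $(e_1,0,0,0)$ and insert $0$ after each letter of the sequence in Lemma 2. $\square$

**Lemma 4.** *There is a bounded divergent system $(A_j,\varphi_j)$, $j=1,2$, on a separable Hilbert space, such that every bounded sequence with $|y_l|^2-|A_jy_l|^2\to0$ tends weakly to zero.*

*Proof.* Take an orthogonal basis $f_1,f_2,\dots$ with $|f_n|=1+1/n$. Let
$$\sigma=(1,2,1,1,2,1,1,1,2,\dots),$$
where the $k$-th letter $2$ follows a run of exactly $k$ ones and has position $p_k$. Put $A_jf_n=f_{n+1}$ if $\sigma_n=j$, and $A_jf_n=0$ otherwise. Put $\varphi_1=0$, $\varphi_2(f_{p_k})=\delta_k$, and $\varphi_2(f_n)=0$ for the other $n$.

The form $|y|^2-|A_jy|^2$ is diagonal with strictly positive entries. So the $A_j$ are contractions, and the assertion about weak convergence follows coordinatewise.

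For a word $w$, the number $\varphi_w(f_n)$ is the sum of the consecutive $\delta_k$ that are met while $w$ agrees with $\sigma_n,\sigma_{n+1},\dots$. By (1) its modulus is at most $1$. If the sum has exactly one term $\delta_k$, then $k$ determines $n$, since the first letter $2$ of $w$ must fall on $p_k$. A sum with two or more terms occurs for at most one $n$, since the distance between the first two letters $2$ of $w$ then determines $k$. Thus
$$\|\varphi_w\|^2\le\sum_n\varphi_w(f_n)^2\le\sum_k\delta_k^2+1\le2 .$$
Finally, $\varphi_{(\sigma_1,\dots,\sigma_{p_k})}(f_1)=a_{k+1}-a_1$ has no limit. $\square$

For the positive assertions we use the mean ergodic theorem. For a contraction $S$ in a reflexive space, the means $\frac1n\sum_{i<n}S^i$ converge strongly to a projection $E_S$ onto the fixed space of $S$, and $E_SS=E_S$.

**Lemma 5.** *Let $T_1,\dots,T_d$ be (W) contractions in a reflexive space, and let $x_n=T_{j_n}x_{n-1}$. Suppose that $x_{n_k}\to p$ and $x_{m_k}\to p'$ weakly, and that $\|T_jx_n-x_n\|\to0$ along both subsequences for every $j$. Then $p=p'$.*

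*Proof.* Both limits lie in the common fixed space $F$. Let $\mathcal C$ be the convex hull of the identity and all products of the $T_j$. It is a semigroup of contractions fixing $F$ pointwise.

Put $S=\frac1d\sum T_j$. If $Sx=x$, then $\|T_jx\|=\|x\|$ for all $j$, and (W) gives $x\in F$. So $E=E_S$ projects onto $F$, and it is a strong limit of elements of $\mathcal C$.

We may assume $m_k>n_k$, so that $x_{m_k}=W_kx_{n_k}$ with $W_k\in\mathcal C$. Put $y_k=x_{n_k}-p$ and $f=p'-p$. Then $y_k\to0$ and $EW_ky_k\to f$ weakly. Moreover $\|Uy_k-y_k\|\to0$ for every fixed $U\in\mathcal C$.

Fix $\alpha>0$ and a functional $x^*$ of norm one with $x^*(f)=\|f\|$. Let $U_0=I$. Given $U_{i-1}\in\mathcal C$, choose $k_i$ larger than the preceding indices and so large that
$$\|U_{i-1}y_{k_i}-y_{k_i}\|<\alpha,\qquad x^*(f_i)>\|f\|-\alpha,\qquad\text{where }f_i=EW_{k_i}y_{k_i}\in F.$$
Then choose $M_i\in\mathcal C$ with $\|M_iW_{k_i}y_{k_i}-f_i\|<\alpha$, and put $U_i=M_iW_{k_i}U_{i-1}$.

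We have $\|U_iy_{k_i}-f_i\|<2\alpha$. All later factors are contractions fixing $f_i$, so $\|U_ly_{k_i}-f_i\|<2\alpha$ for every $l\ge i$. Every convex combination $y$ of $y_{k_1},\dots,y_{k_l}$ therefore satisfies
$$\|y\|\ge x^*(U_ly)>\|f\|-3\alpha .$$
By Mazur's theorem such combinations can have arbitrarily small norm. Hence $\|f\|\le3\alpha$ for every $\alpha>0$, and $f=0$. $\square$

**6. Proof of Theorem 0.** Choose $1<\kappa<\kappa'$ with $\kappa'^2\le1+\epsilon$. Lemma 1, applied to the system of Corollary 3, proves (a).

For (b), apply Lemma 1 to the system of Lemma 2. By (2) and (3),
$$\|x\|^2-\|T_jx\|^2\ge|y-\Pi_jy|^2+|D_jy|^2=|y-A_jy|^2 .$$
Also $x-T_jx=(-\eta\varphi_j(y),\,y-A_jy)$ and $|\varphi_j(y)|\le|y-A_jy|$. So $T_j$ satisfies (S).

For (c), apply Lemma 1 to the system of Lemma 4. Let $x_l=(s_l,y_l)$ be bounded, with $\|x_l\|-\|T_jx_l\|\to0$. By (2) and Lemma 4, $y_l\to0$ weakly. Hence $x_l-T_jx_l\to0$ weakly, and $T_j$ satisfies (W).

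We turn to the positive assertions. For one (W) contraction $T$ we have $T^nx-T^{n+1}x\to0$ weakly. Every weak limit point of $(T^nx)$ is therefore fixed by $T$ and equals $E_Tx$. By reflexivity, $(T^nx)$ converges weakly.

Let now $x_n=T_{j_n}x_{n-1}$, for two (S) contractions or for three projections satisfying (S), in a reflexive space. We compare weak limits at the times when the letters change, as is done for Hilbert space in [1], [2], [5]. For projections we discard immediate repetitions. If only finitely many letters remain, the sequence is eventually constant, so we may assume $j_n\ne j_{n+1}$ for all $n$ in that case.

The norms $\|x_n\|$ converge, so (S) gives $\|x_n-x_{n-1}\|\to0$. Consequently
$$\|T_{j_{n+i}}x_n-x_n\|\to0\qquad\text{for every fixed }i\in\mathbb Z. \tag{11}$$
For two contractions, call $n$ *full* if $j_n\ne j_{n+1}$. For three projections, call $n\ge2$ *full* if $j_{n-1},j_n,j_{n+1}$ are distinct. For $m>1$ let $n=n(m)$ be the largest full index below $m$, or $1$ if there is none.

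For two contractions we have $j_{n+1}=\dots=j_m$, and we put $S=T_{j_m}$ and $l=m-n$. For three projections the letters $j_n,\dots,j_m$ alternate between two values, and we put $S=T_{j_n}T_{j_{n+1}}$ and $l=\lfloor(m-n)/2\rfloor$. In both cases $S^lx_n$ equals $x_m$ or $x_{m-1}$, and the factors of $S$ are among $T_{j_{m-1}},T_{j_m}$. So (11) yields
$$\|S^lx_{n(m)}-x_m\|\to0,\qquad\|Sx_m-x_m\|\to0\qquad\text{as }m\to\infty. \tag{12}$$

Let $x_m\to p'$ weakly along a subsequence. Passing to a further subsequence, we may assume that $S$ is constant and that $x_{n(m)}\to p$ weakly. By (12),
$$p'=E_Sp'=E_Sp .$$

If there are finitely many full indices, then $n(m)$ and $S$ are eventually constant along the whole sequence. The last formula then determines $p'$ uniquely.

Otherwise $n(m)\to\infty$ through full indices, and (11) gives $\|T_jx_{n(m)}-x_{n(m)}\|\to0$ for every $j$. Thus $p$ is fixed by all the $T_j$, and $p'=E_Sp=p$. So every weak limit point of $(x_n)$ is the limit of a subsequence of the kind considered in Lemma 5. By that lemma there is only one such point.

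In either case reflexivity shows that $(x_n)$ converges weakly. $\square$
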